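# Packet Scheduling on an Energy Harvesting Broadcast Link with Arbitrary Arrivals in Nearly Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Offline minimization of the transmission completion time is studied for an energy harvesting sender on an AWGN broadcast channel. There may be any number of users, and energy and the data of every user may arrive at arbitrary known instants. The optimal schedule is shown to be unique, with nondecreasing power. A deterministic algorithm, FlowTree, is proved to return a feasible schedule whose completion time is within $\epsilon$ of the minimum. For a fixed number of users and $n$ arrivals, it needs $O(n\log n\log(\kappa/\epsilon))$ operations, where $\kappa$ measures the range of the input. Its core solves any chain-structured convex program with $K$ blocks of fixed size in $O(K\log(K/\epsilon))$ operations. An example shows that re-optimizing a bounded number of consecutive epochs, as FlowRight does, can stall at a suboptimal schedule once data arrive during transmission.

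**Index Terms:** Packet scheduling, energy harvesting, AWGN broadcast channel, data arrivals, interior point methods.

## I. Introduction

Energy-efficient packet scheduling was first posed as the problem of meeting a deadline with the least energy [2]. The iterative algorithm FlowRight was introduced for its multiuser versions [3]. Yang and Ulukus [4] considered a sender that harvests its energy and minimizes the completion time. Antepli, Uysal-Biyikoglu and Erkal [1] took this problem to the broadcast channel. They showed that FlowRight, which repeatedly re-optimizes two adjacent epochs, reaches the optimum for two users whose data are present at time zero. Their running time, cubic in the number of harvests, rests on an iteration count observed in simulations. They expressed the belief that a further modification would handle data arriving during transmission.

The case in which all data are present at time zero is now well understood through cut-off power levels [5], also for $M$ users and a finite battery [6]. For data arrivals, the closest work is that of Erkal, Ozcelik and Uysal-Biyikoglu [7]. They treat two users, obtain structural and uniqueness results, and propose the pairwise algorithm DuOpt. Their arXiv version asserts its optimality when the weaker user has no later arrivals, and gives no rate of convergence.

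In this paper, both the number of users $M$ and the $n$ arrivals are arbitrary. Given an upper bound $T^{\rm up}$ on the minimum completion time $T^{\rm opt}$, we find a feasible schedule ending by $T^{\rm opt}+\epsilon T^{\rm up}$ in

$$O\!\left(Mn+M^{3.5}\,n_\epsilon\log(2n_\epsilon)\log\frac{M\kappa}{\epsilon}\right),\qquad n_\epsilon=\min\{n,\lceil4/\epsilon\rceil+1\},\tag{1}$$

operations. The range parameter $\kappa$ is defined in (3).

A new method is needed because a user may fall silent for a while although its buffer is not empty. Data must then be exchanged between distant epochs, and steps on adjacent epochs cannot do this. FlowTree instead arranges the epochs in a binary tree, and returns to a group of epochs only when that group has moved appreciably.

The method builds on robust interior point methods [8], [9], which tolerate a small error in every block and control these errors by a potential function. It also uses elimination along a separator tree [10]. Dong, Lee and Ye [11] combined these ideas with random sketching to solve convex programs of small treewidth in nearly linear time; see also Gu and Song [12]. Their solvers cover more general graphs, and could be used with our reduction to get a randomized bound with additional logarithmic factors. The solver given here is deterministic and has no such factors. It replaces the sketches by exact quadratic forms, and the usual exponential potential by a local feedback rule with a rational potential.

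Section II describes the channel. Section III defines the problem, establishes the structure of its solution, and reduces it to convex programs. FlowTree is presented and proved correct in Section IV, and its complexity is bounded in Section V. Section VI gives the example on which local optimization stalls, and Section VII concludes.

## II. Broadcast Channel

Let $N_m$ be the noise power of receiver $m$ divided by its power gain. Order the users so that $0=N_0<N_1<\dots<N_M$. Receivers with equal $N_m$ can be merged into one user and served in order of arrival.

Rates are scaled so that user $m$, served alone with power $P$, gets rate $\ln(1+P/N_m)$. On the boundary of the capacity region [13], the total power $Z_m$ of users $1,\dots,m$ satisfies $Z_m+N_m=e^{r_m}(Z_{m-1}+N_m)$. Hence the least power supporting the rate vector $r\ge0$ is

$$g(r)=\sum_{m=1}^M a_m\left(e^{R_m}-1\right),\qquad a_m=N_m-N_{m-1},\quad R_m=r_m+\dots+r_M.\tag{2}$$

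**Proposition 1.** *Let $\psi(u)=u-\ln(1+u)$.*

1. *The function $g$ is strictly convex and increasing in each rate, and $N_1(e^{R_1}-1)\le g(r)\le N_M(e^{R_1}-1)$.*
2. *$\partial g/\partial r_m\le g(r)+N_m$, with equality if $r_j=0$ for all $j>m$.*
3. *If $N_M=1$ and $h>0$, then $g(r)-(1+h)\,g\big(\tfrac r{1+h}\big)\ge\tfrac h{1+h}\,\psi(g(r))$.*

*Proof.* See Appendix A. ∎

## III. Problem Definition

At instants $0=t_1<\dots<t_n$ the sender receives energy $E_i\ge0$ and data $B_{mi}\ge0$ for user $m$. As in [1], $E_1>0$ and storage is unlimited. Let $E(t)$ and $B_m(t)$ be the amounts that arrived strictly before $t$. The totals $B_m=\sum_iB_{mi}$ are not all zero. The intervals $[t_i,t_{i+1})$, with $t_{n+1}=\infty$, are the *epochs*. A *schedule* is a piecewise constant function $r(t)\ge0$ on an interval $[0,T]$.

**Problem 1 (Completion time minimization with arbitrary arrivals).** Minimize $T$ subject to

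$$\int_0^tg(r)\le E(t),\qquad\int_0^tr_m\le B_m(t),\qquad\int_0^Tr_m=B_m,$$

for all $t\le T$ and all $m$.

We assume that the problem is feasible. By convexity, averaging the rates over each epoch preserves feasibility. An averaged schedule is described by $T$ and by the data and energy spent in each epoch. For bounded $T$ these range over a compact set, since $g$ is continuous and superlinear. Thus the minimum $T^{\rm opt}$ is attained.

**Lemma 1.** *If a feasible schedule on $[0,T]$ uses less energy than $E(T)$, then $T>T^{\rm opt}$.*

*Proof.* Average the schedule over epochs. Then shorten its last epoch slightly, scaling up the rates there so that the same data are sent. By continuity, the unused energy covers the extra cost. ∎

The following extends the two-user structural results of [1], [7].

**Theorem 1.** *For any number of users and any arrivals:*

1. *The optimal schedule is unique, is constant within epochs, and uses energy $E(T^{\rm opt})$.*
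2. *Its power is nondecreasing.*
3. *If the power rises at $t_{i+1}$, then just before $t_{i+1}$ either the battery is empty, or the buffer of the weakest user served in epoch $i+1$ is empty.*

*Proof.* 1) By Lemma 1, every optimal schedule uses $E(T^{\rm opt})$. If two of them differed on an interval, their mean would be feasible and would use less energy, contradicting Lemma 1. Averaging over epochs preserves optimality, so the unique optimum is constant within epochs.

2) Let $P_i$ be the power in epoch $i$. Suppose $P_i>P_{i+1}$, and let $m$ be the weakest user served in epoch $i$. By Proposition 1, its marginal energy cost is $P_i+N_m$ in epoch $i$ and at most $P_{i+1}+N_m$ in epoch $i+1$. Postponing a little of its data is feasible and saves energy, contradicting Lemma 1.

3) Suppose $P_i<P_{i+1}$, and let $m$ be the weakest user served in epoch $i+1$. By the same comparison, advancing a little of its data saves energy. This is feasible unless one of the two stated constraints is tight. ∎

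We now reduce Problem 1 to convex programs. Let $T^{\rm up}\ge T^{\rm opt}$ and $0<\epsilon\le1$ be given, and put

$$\kappa=\max\left\{2,\ \frac{N_M}{N_1},\ \frac{N_MT^{\rm up}}{E_1},\ \frac{E(T^{\rm up})}{N_MT^{\rm up}}\right\}.\tag{3}$$

Discard arrivals at or after $T^{\rm up}$, which carry no data, and choose units with $T^{\rm up}=N_M=1$. Then $E_1\ge1/\kappa$, the total energy is at most $\kappa$, and $B_m\le\kappa/N_1\le\kappa^2$.

Set $h=\epsilon/4$ and $b=h/(8M\kappa^2)$. The *padded instance* is formed in two steps:

- Every arrival instant is rounded up to a multiple of $h$, giving instants $0=t'_1<\dots<t'_{n'}$ with $n'\le n_\epsilon$.
- At the last instant $t'_{K_0}$ that carries data, every user receives an extra amount $b$ of dummy data.

Put $t'_{n'+1}=2$ and $\xi_i=t'_{i+1}-t'_i\in[h,2]$. Let $E'_i$ and $B'_{mi}$ be the cumulative arrivals of the padded instance up to and including $t'_i$.

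**Lemma 2.** *The padded instance is feasible, and its minimum completion time satisfies $T'\le T^{\rm opt}+3h<2$.*

*Proof.* Take the optimal schedule. Stretch it in time by the factor $1+h$, divide its rates by $1+h$, and delay it by $h$. The result respects the rounded arrivals.

The optimal schedule uses energy at least $1/\kappa$ within $[0,1]$. By Proposition 1 and Jensen's inequality, stretching therefore saves at least

$$\frac h{1+h}\,\psi(1/\kappa)\ge\frac h{4\kappa^2}.$$

Here we used $h\le1/4$ and $\psi(u)\ge u^2/3$ for $u\le1/2$.

Append an interval of length $h$ in which every user has rate $b/h$. This costs at most $h(e^{Mb/h}-1)\le h/(4\kappa^2)$, which has been saved. The schedule ends at $2h+(1+h)T^{\rm opt}\le T^{\rm opt}+3h$. ∎

In the next problem, $K$ is a guess for the last epoch used, with $K_0\le K\le n'$. The variables $X_{mi}$ and $Y_i$ stand for cumulative data and energy, and $\tau_i$ for the transmission time in epoch $i$. Let $x_0=(X_0,Y_0)$ and $x_i=(X_i,Y_i,\tau_i,w_i)$, where $X_i,w_i\in\mathbb R^M$.

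**Problem 2 (Convex program for $K$ epochs).** Minimize

$$F=\tau_K+\frac3b\sum_m\left(B_m+b-X_{mK}\right)$$

subject to $X_{m0}<0$, $Y_0>0$ and, for $1\le i\le K$ and all $m$,

$$0<\tau_i<\xi_i,\qquad X_{m,i-1}<X_{mi}<B'_{mi},\qquad Y_i<E'_i,$$

$$w_{mi}>\tau_i\exp\Big(\frac1{\tau_i}\sum_{j\ge m}(X_{ji}-X_{j,i-1})\Big),\qquad Y_i-Y_{i-1}>\sum_ma_m(w_{mi}-\tau_i),$$

with all coordinates of $(x_{i-1},x_i)$ in $(-2\kappa^2,2\kappa^2)$.

Allowing $X_{m0}$ to be negative keeps the feasible set nonempty even when some buffers start empty. Call a feasible point *complete* if $X_{mK}\ge B_m$ for all $m$. Call it *accurate* if its value is at most $F(x')+h$ for every $x'$ that satisfies the non-strict versions of the constraints and has all $\tau_i>0$.

**Lemma 3.**

1. *A complete point yields a feasible schedule for Problem 1 that ends at $t'_K+\tau_K$.*
2. *If $T'\le t'_{K+1}$, every accurate point is complete. If also $T'>t'_K$, every accurate point has $t'_K+\tau_K\le T'+h$.*

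*Proof.* 1) Let $\hat X_{mi}=\min\{B_m,\max\{0,X_{mi}\}\}$. Send $\hat X_{mi}-\hat X_{m,i-1}$ to user $m$ at a constant rate during $[t'_i,t'_i+\tau_i)$, and idle for the rest of the epoch. We have $\hat X_{m0}=0$ and $\hat X_{mK}=B_m$, and $\hat X_{mi}$ does not exceed the genuine data that have arrived by $t'_i$.

Clipping does not enlarge increments. So, by (2), epoch $i$ uses less energy than $Y_i-Y_{i-1}$, and the first $i$ epochs use less than $E'_i$.

2) Build $x'$ from the optimal schedule of the padded instance. Let $X_{mi}$ and $Y_i$ be its cumulative data and energy, let $\tau_i$ be the time it spends in epoch $i$, and let $w_{mi}=\tau_ie^{R_m}$ for its rates in that epoch. In epochs after it ends, take zero rates and $\tau_i=\xi_i$.

By Proposition 1, $w_{mi}\le2+\kappa^2\le2\kappa^2$, so all the non-strict constraints hold. Moreover $F(x')\le2$, and $F(x')=T'-t'_K$ if $T'>t'_K$.

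An accurate point thus has $F\le3$. Every term of $F$ is positive, so $B_m+b-X_{mK}\le b$ for all $m$. The last claim follows from $\tau_K\le F\le F(x')+h$. ∎

## IV. Optimal Offline Scheduling with the FlowTree Algorithm

Each constraint of Problem 2 couples only two consecutive variables, and FlowTree uses nothing else about the problem.

A *chain program* has variables $x=(x_0,\dots,x_K)$, each of dimension at most $d$. Its *blocks* are $v_i=A_ix=(x_{i-1},x_i)$ for $1\le i\le K$. The task is to minimize $c\cdot x$, with $c\neq 0$, subject to $v_i\in\mathcal D_i$. We assume:

- Each $\mathcal D_i$ is open and convex, with diameter at most $D$.
- Each $\mathcal D_i$ has a $\nu$-self-concordant barrier $\phi_i$, with $\nu\ge1$, whose gradient and Hessian $H_i$ cost $O(d^3)$ operations.
- A point $x^0$ is given such that, for every $i$, the Euclidean ball of radius $\gamma$ about $A_ix^0$ lies in $\mathcal D_i$.

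Dropping the block index, write $\|w\|_v^2=w^\top H(v)w$ and $(\|y\|_v^*)^2=y^\top H(v)^{-1}y$. We use four standard facts [14, Secs. 4.1–4.2], in which $v\in\mathcal D$ and $\omega=\|v'-v\|_v$.

- **(B1)** If $\omega<1$, then $v'\in\mathcal D$ and $(1-\omega)^2H(v)\preceq H(v')\preceq(1-\omega)^{-2}H(v)$. By integration, $\|\nabla\phi(v')-\nabla\phi(v)-H(v)(v'-v)\|_v^*\le\omega^2/(1-\omega)$.
- **(B2)** The derivative of $H$ in the direction $w$ lies between $\pm2\|w\|_vH(v)$.
- **(B3)** $\|\nabla\phi(v)\|_v^*\le\sqrt\nu$, and $\nabla\phi(v)\cdot(v'-v)\le\nu$ for $v'$ in the closure of $\mathcal D$.
- **(B4)** $(\nabla\phi(v')-\nabla\phi(v))\cdot(v'-v)\ge\omega^2/(1+\omega)$ for $v'\in\mathcal D$.

The algorithm has a continuous clock $\theta$ and a cost vector $\ell(\theta)$. It implicitly maintains $x$ and vectors $y_i$ that satisfy the balance equation

$$\ell(\theta)+\sum_iA_i^\top y_i=0.\tag{4}$$

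Fix $\eta=10^{-2}$, $\delta=10^{-4}$ and $\beta=2\sqrt\nu$. The residual of block $i$ is measured by

$$f_i=y_i-\nabla\phi_i(v_i),\qquad u_i=\big(\|f_i\|_{v_i}^*/\eta\big)^2,\qquad\rho_i=\frac1{1-u_i}.$$

A block is *admissible* if $v_i\in\mathcal D_i$ and $u_i<1$.

**Initialization:** Set $x=x^0$ and $y_i=\nabla\phi_i(v_i)$, and define $\ell(0)$ by (4). Then every $\rho_i=1$, and $\|\ell(0)\|_2\le K\nu/\gamma$ by (B3).

Let $\zeta\in(0,1)$ be the desired accuracy. Unit intervals of the clock are called *rounds*, and $\ell$ is affine in each round. There are three stages:

1. For $\lceil\log_2(K\nu D/\gamma)\rceil$ rounds, $\ell$ is halved in each round.
2. In one round, $\ell$ moves to $c/(D\|c\|_2)$.
3. For $\lceil\log_2(4\nu K/\zeta)\rceil$ rounds, $\ell$ is doubled in each round.

The total number of rounds is $\Theta=O\big(\log\frac{\nu KD}{\gamma\zeta}\big)$.

**Local models:** To *refresh* block $i$ is to record the current values of $\theta,v_i,y_i,H_i(v_i),f_i,u_i,\rho_i$. Recorded values carry a bar. Until the next refresh,

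$$y_i=\bar y_i+\bar H_i(v_i-\bar v_i)-(\theta-\bar\theta_i)\,\frac\beta\eta\,\bar\rho_i^{\,2}\bar f_i.\tag{5}$$

The last term is feedback that shrinks the residual. It becomes stronger as $\bar u_i$ approaches 1.

The matrix $\bar H=\sum_iA_i^\top\bar H_iA_i$ is positive definite, so (4) and (5) determine $x(\theta)$. A refresh changes neither $x$ nor any $y_i$, so both are continuous and piecewise affine in $\theta$. The *drift* of block $i$ is

$$\Delta_i=\bar\rho_i\left(\|v_i-\bar v_i\|_{\bar v_i}^2+\beta^2\bar\rho_i^{\,4}(\theta-\bar\theta_i)^2\right)^{1/2}.\tag{6}$$

**The tree:** Place the blocks, in order, at the leaves of a binary tree of depth $J=\lceil\log_2K\rceil$. The *port* $z_p$ of a node $p$ consists of $\theta$ and the first and last variables of its run of blocks.

Write $\ell=\sum_iA_i^\top\ell_i$, charging the cost of $x_i$ to block $i$ and that of $x_0$ to block 1. Within a round, $y_i+\ell_i$ is the $v_i$-gradient of a quadratic polynomial $Q_i(v_i,\theta)$ that is strictly convex in $v_i$. Equation (4) says that $x$ minimizes $\sum_iQ_i$. Each node $p$ stores:

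- The quadratic $Q_p(z_p)$. For an internal node, this is the sum of its children's quadratics, minimized over their shared variable.
- For an internal node, the affine map from $z_p$ to the children's ports given by this minimization.
- A positive semidefinite quadratic form $G_p$ in increments of $z_p$. At a leaf it is the square of (6). At an internal node it is the sum of the children's forms, composed with the linear part of the affine map.
- The value $\bar z_p$ of the port at the last visit to $p$.

These data are computed from those of the children in $O(d^3)$ operations. Put $\Delta_p=G_p(z_p-\bar z_p)^{1/2}$, which agrees with (6) at a leaf. A node at depth $j$ has the threshold

$$\delta_j=\frac\delta{20}\,2^{-(J-j)/8},\qquad\text{so that}\qquad\sum_{j=0}^J\delta_j<\delta.$$

Minimizing $Q_{\rm root}$ gives the root's port as an affine function of $\theta$. Hence $\Delta_{\rm root}$ grows linearly between visits, and the time of the next visit is explicit.

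**Algorithm 1: FlowTree**

```
for each round do
    refresh all blocks and build the tree   {a visit to every node}
    while the round is not over do
        advance θ until Δ_root = δ_0 or the round ends
        if Δ_root = δ_0 then Visit(root)
    recover x by applying the affine maps from the root downwards
return x

procedure Visit(p)
    if p is a leaf then refresh its block
    else
        compute the ports of the children of p
        for each child q do
            if Δ_q ≥ δ_depth(q) then Visit(q)
    recompute the data of p and record its port
```

We first show that no block drifts far unnoticed.

**Lemma 4.** *At all times, $\Delta_i\le\delta$ for every block.*

*Proof.* The root satisfies $\Delta_{\rm root}\le\delta_0$. Let $q$ be a node at depth $j$ with parent $p$. At the end of the last visit to $p$, we had $\Delta_q\le\delta_j$.

No block below $p$ has been refreshed since then. So $G_p$ and $G_q$ are unchanged, and the later increment of $z_q$ is the linear image of $z_p-\bar z_p$. Its $G_q$-seminorm is at most $\Delta_p$, by the definition of $G_p$. Thus $\Delta_q\le\delta_j+\Delta_p$. Summing along the path from the root proves the claim. ∎

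Let $\sigma_i=\|\dot v_i\|_{\bar v_i}$, where the dot denotes the derivative in $\theta$.

**Lemma 5.** *If block $i$ was admissible at its last refresh and $\Delta_i\le\delta$, then it is admissible now. Between refreshes,*

$$\dot\rho_i\le\frac\beta\eta\left(15-0.8\,\bar\rho_i^{\,4}\right)+4\bar\rho_i^{\,2}\sigma_i.\tag{7}$$

*Proof.* See Appendix B. ∎

By induction over the refreshes, Lemmas 4 and 5 show that all blocks remain admissible, so every step is well defined. Next we bound the total motion. Put

$$W=\Big(\sum_i\bar\rho_i^{\,4}\Big)^{1/2}\ge\sqrt K.$$

**Lemma 6.** *We have $\|\sigma\|_2\le2\beta W$, and $\int W^2\,d\theta\le31K\Theta$ over any initial part of the run.*

*Proof.* Let $\|\cdot\|^*$ be the norm given by $\bar H^{-1}$. By the Cauchy–Schwarz inequality, any vectors $q_i$ satisfy

$$\Big\|\sum_iA_i^\top q_i\Big\|^*\le\Big(\sum_i\big(\|q_i\|_{\bar v_i}^*\big)^2\Big)^{1/2}.\tag{8}$$

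Admissibility, (B1) and (B3) give $\|y_i\|_{\bar v_i}^*\le(\sqrt\nu+\eta)/(1-\delta)\le\beta$. By (4) and (8), $\|\ell\|^*\le\beta\sqrt K$.

In stages 1 and 3, $\dot\ell$ is a multiple of $\ell$ with coefficient at most 1 in absolute value. In stage 2, $\|\dot\ell\|_2\le2/D$. Also $\bar H\succeq D^{-2}I$, because by (B1) each $\mathcal D_i$ contains the open unit ball of the local norm. Hence $\|\dot\ell\|^*\le\beta\sqrt K$ in every stage.

Differentiating (4) and (5) gives

$$\bar H\dot x=\frac\beta\eta\sum_i\bar\rho_i^{\,2}A_i^\top\bar f_i-\dot\ell.$$

Since $\|\sigma\|_2=\|\bar H\dot x\|^*$, (8) yields $\|\sigma\|_2\le\beta W+\beta\sqrt K\le2\beta W$.

The potential $\Psi=\sum_i\rho_i$ is continuous and positive, and it starts at $K$. Summing (7),

$$\dot\Psi\le\frac\beta\eta\left(15K-0.8W^2\right)+8\beta W^2\le\frac\beta\eta\left(15K-\frac{W^2}2\right).$$

Integration gives $\int W^2\le2K\eta/\beta+30K\Theta\le31K\Theta$. ∎

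**Theorem 2.** *On any chain program, FlowTree stops after*

$$O\!\left(\sqrt\nu\,d^3K\log\frac{\nu KD}{\gamma\zeta}\right)$$

*operations. It returns a feasible $x$ such that $c\cdot x\le c\cdot x'+\zeta D\|c\|_2$ for every $x'$ whose blocks lie in the closures of the $\mathcal D_i$.*

*Proof.* Building the tree and recovering $x$ cost $O(d^3K)$ per round. Each call to Visit costs $O(d^3)$, apart from its recursive calls. It remains to count the calls.

Define the speed of a node $p$ by

$$s_p=G_p(\dot z_p)^{1/2}=\Big(\sum_{i\in p}\bar\rho_i^{\,2}\big(\sigma_i^2+\beta^2\bar\rho_i^{\,4}\big)\Big)^{1/2}.$$

The form $G_p$ is fixed between visits. So a call to a node $p$ at depth $j$ requires $\int s_p\,d\theta\ge\delta_j$ since the preceding visit to $p$.

Let $\hat\rho_p=\max_{i\in p}\bar\rho_i$. There are at most $2^j$ nodes at depth $j$, and they cover disjoint sets of blocks. Hence $\sum_p\hat\rho_p^{\,2}\le2^{j/2}W$, where the sum is over these nodes. By the Cauchy–Schwarz inequality and Lemma 6,

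$$\sum_ps_p\le\big(2^{j/2}W\big)^{1/2}\big(\|\sigma\|_2^2+\beta^2W^2\big)^{1/2}\le\sqrt5\,\beta\,2^{j/4}W^{3/2}\le3\beta\,2^{-(J-j)/4}W^2.$$

The last step uses $W^2\ge K>2^{J-1}$. The number of calls at depth $j$ is therefore at most

$$\frac{93\,\beta K\Theta\,2^{-(J-j)/4}}{\delta_j}=O\big(\sqrt\nu\,K\Theta\,2^{-(J-j)/8}\big).$$

These bounds form a geometric series with sum $O(\sqrt\nu K\Theta)$. They hold for every initial part of the run, so the algorithm stops within the stated number of operations.

For the accuracy, fix a block and put $w=v'-v$ and $\omega=\|w\|_v$. Apply (B3) at the midpoint $v+w/2$, and apply (B4) to $v$ and that midpoint. This gives

$$\nabla\phi(v)\cdot w\le2\nu-\frac{\omega^2}{2+\omega}\le2\nu+2-\omega.$$

By admissibility, $y\cdot w\le\nabla\phi(v)\cdot w+\eta\omega\le4\nu$. At the end, $\ell=tc$ with $t\ge4\nu K/(\zeta D\|c\|_2)$. By (4),

$$t\,c\cdot(x-x')=\sum_iy_i\cdot(v'_i-v_i)\le4\nu K,$$

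which is the claimed accuracy. ∎

**Application to scheduling:** Problem 2 is a chain program with $d=2M+2$, where the conditions on $x_0$ are assigned to block 1. Each $\mathcal D_i$ is defined by $O(M)$ linear inequalities and $M$ constraints of the form $w>\tau e^{q/\tau}$, with $q$ linear in the variables.

For the linear inequalities we use logarithmic barriers. For the others we use

$$-\ln\big(\tau\ln(w/\tau)-q\big)-\ln w-\ln\tau,$$

which is a 3-self-concordant barrier for that cone [15]. Thus $\nu=O(M)$ and $D=O(\kappa^2\sqrt M)$. Appendix C gives a starting point with $\gamma=h/(800M\kappa(K+1))$.

The comparison points in the definition of accuracy have their blocks in the closures of the $\mathcal D_i$. So with $\zeta=h/(D\|c\|_2)$, FlowTree returns an accurate point. We say that $K$ is *accepted* if this point is complete, and *rejected* otherwise.

By Lemmas 2 and 3, $n'$ is accepted. Declare $K_0-1$ rejected. Bisection, keeping one rejected and one accepted endpoint, finds an accepted $K$ such that $K-1$ is rejected. The scheduler outputs the schedule that Lemma 3 associates with this $K$.

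**Theorem 3.** *For any number of users and any arrivals, the output is feasible for Problem 1 and ends by $T^{\rm opt}+\epsilon T^{\rm up}$. As $\epsilon\to0$, the data it sends to each user in each original epoch converge to those of the optimal schedule.*

*Proof.* Feasibility is Part 1 of Lemma 3. We have $T'>t'_K$. If $K=K_0$, this holds because data arrive at $t'_K$. Otherwise it follows from Lemma 3, since $K-1$ was rejected.

If $T'\le t'_{K+1}$, the output ends by $T'+h$, again by Lemma 3. If $T'>t'_{K+1}$, it ends before $t'_{K+1}<T'$. In both cases Lemma 2 bounds the completion time by $T^{\rm opt}+4h=T^{\rm opt}+\epsilon$.

Finally, average the outputs over the original epochs. By the compactness noted after Problem 1, every limit point is an optimal schedule. By Theorem 1 there is only one. ∎

## V. Algorithm Complexity

We count arithmetic operations on real numbers, comparisons, roundings, square roots and logarithms at unit cost.

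**Theorem 4.** *The schedule of Theorem 3 is computed deterministically within the bound (1).*

*Proof.* Forming the padded instance costs $O(Mn)$. Since $K\le\lceil4/\epsilon\rceil+1$, the quantities $K$, $\nu$, $D$, $1/\gamma$ and $1/\zeta$ are all bounded by a fixed power of $M\kappa/\epsilon$. By Theorem 2, one instance of Problem 2 costs $O(M^{3.5}n_\epsilon\log(M\kappa/\epsilon))$. The bisection solves $O(\log(2n_\epsilon))$ instances. ∎

Once $n\ge M^{2.5}\epsilon^{-1}\log^2(M\kappa/\epsilon)$, the bound is $O(Mn)$, which is the size of the input. The bound does not depend on how close together the arrival instants or the noise levels are.

A crude $T^{\rm up}$ is enough, as it affects only the logarithms and $n_\epsilon\le n$. A good one can be obtained from the waiting rule used for online scheduling in [16]. Consider the times $T$ after the last data arrival for which

$$T\,g(B_1/T,\dots,B_M/T)\le E(T).$$

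This condition is monotone in $T$, and $T^{\rm opt}$ satisfies it by Jensen's inequality. If $T$ satisfies it, then waiting until $T$ and sending at constant rates is feasible and ends at $2T$. Searching over powers of two therefore gives $T^{\rm up}\le4T^{\rm opt}$, and the error in Theorem 3 becomes a relative error of at most $4\epsilon$.

## VI. A Numerical Example

We now show why the local steps of FlowRight had to be given up. An *$L$-local step* chooses a window of at most $L$ consecutive epochs, cut off at the completion time. It changes the rates only inside the window, keeps the schedule feasible, sends the same data in the window, and uses no more energy there. The time-minimizing steps of [1], [7] and the energy-minimizing steps of [7] are 2-local.

**Theorem 5.** *For every $L\ge2$, there is a two-user instance with a feasible, suboptimal schedule that no $L$-local step can change. All data of the weaker user are present at time zero.*

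*Proof.* Take $N_1=1$ and $N_2=2$, so that $g(r)=e^{r_1+r_2}+e^{r_2}-2$. The arrivals are:

- Energy 5 at time 0, and energy 12 at time 2.
- Data $\ln4$ for user 2 at time 0.
- Data $\ln24$ for user 1, in $L-1$ equal parts at the times $1+j/(L-1)$, $0\le j\le L-2$.

There are $L+1$ epochs. Both schedules in the table are feasible and end at time 3.

| Interval | $r$ | $g(r)$ | $\nabla g(r)$ | $\tilde r$ | $g(\tilde r)$ |
|---|---|---|---|---|---|
| $[0,1)$ | $(0,\ln2)$ | 2 | $(2,4)$ | $(0,\ln\frac{15}7)$ | $16/7$ |
| $[1,2)$ | $(\ln4,0)$ | 3 | $(4,5)$ | $(\ln\frac{26}7,0)$ | $19/7$ |
| $[2,3]$ | $(\ln6,\ln2)$ | 12 | $(12,14)$ | $(\ln\frac{84}{13},\ln\frac{28}{15})$ | $2326/195$ |

Since $2326/195<12$, the schedule $\tilde r$ leaves energy unused. By Lemma 1, $T^{\rm opt}<3$, so $r$ is suboptimal.

A window $I$ of at most $L$ epochs lies in $[0,2]$ or in $[1,3]$. Define prices as follows:

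- In the first case, $\lambda(t)=1$ and $\mu=(4,4)$.
- In the second case, $\lambda(t)=3$ for $t<2$, $\lambda(t)=1$ for $t\ge2$, and $\mu=(12,14)$.

By the gradients in the table and strict convexity, for each $t\in I$ the vector $r(t)$ is the unique minimizer of $\lambda(t)g(q)-\mu\cdot q$ over $q\ge0$. For $t<1$ the minimization is restricted to $q_1=0$, as data causality requires.

Let $q(t)$ result from a local step on $I$. It sends the same data as $r$, so $\int_I\mu\cdot q=\int_I\mu\cdot r$. It uses no more energy than $r$ on $I$. It also uses no more on $I\cap[0,2)$, because $r$ empties the battery at time 2. Thus $\int_I\lambda g(q)\le\int_I\lambda g(r)$, which forces $q=r$. ∎

The improvement from $r$ to $\tilde r$ moves data of the weaker user from the last epoch to the first, across an interval in which that user is silent. Hence no modification of FlowRight made of such local steps can solve the problem with data arrivals from every feasible start.

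In particular, the optimality assertion for DuOpt in Theorem 3 of the arXiv version of [7] fails for arbitrary feasible initial schedules, which the description there allows. The example does not affect the result of [1], where all data are present at time zero.

## VII. Conclusions and Future Work

The offline completion time problem on an energy harvesting broadcast link has been solved for any number of users and arbitrary arrivals of energy and data. The optimal schedule is unique. It can be approximated by an exactly feasible schedule, deterministically, with work nearly linear in the number of arrivals and logarithmic in the inverse accuracy.

Three limitations remain. First, the factor $\log(2n_\epsilon)$ in (1) comes only from the search for the last epoch, and we have not been able to remove it. Second, the bound counts real operations and depends on $\log\kappa$; it is not a statement about bit complexity or exact solution. Third, the constants were chosen to keep the proofs short, and no claim is made about speed in practice.

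Time-varying gains and finite batteries also lead to chain programs, so Theorem 2 is available for them. Lemma 2, however, uses a constant channel and unlimited storage. Finding a replacement for it is a natural next step.

## Appendix

### A. Proof of Proposition 1

The map $r\mapsto(R_1,\dots,R_M)$ is linear and invertible, every $a_m$ is positive, $\sum_ma_m=N_M$, and $0\le R_m\le R_1$. This gives Part 1. Part 2 follows from

$$\frac{\partial g}{\partial r_m}=\sum_{j\le m}a_je^{R_j}=g(r)+N_m-\sum_{j>m}a_j\left(e^{R_j}-1\right).$$

For Part 3, and any $R\ge0$,

$$e^R-1-(1+h)\left(e^{R/(1+h)}-1\right)=\sum_{k\ge2}\frac{R^k}{k!}\left(1-(1+h)^{1-k}\right)\ge\frac h{1+h}\,\psi\left(e^R-1\right).$$

Sum over $R=R_m$ with the weights $a_m$, which add up to 1, and use the convexity of $\psi$. ∎

### B. Proof of Lemma 5

Drop the block index, and put $\omega=\delta/\bar\rho\le10^{-4}$. By (6), $\|v-\bar v\|_{\bar v}\le\omega$ and $\beta\bar\rho^2(\theta-\bar\theta)\le\omega$. In particular $v\in\mathcal D$. From (5),

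$$f-\bar f=-\left[\nabla\phi(v)-\nabla\phi(\bar v)-\bar H(v-\bar v)\right]-(\theta-\bar\theta)\frac\beta\eta\bar\rho^2\bar f.$$

By (B1) and $\|\bar f\|_{\bar v}^*<\eta$,

$$\|f-\bar f\|_v^*\le\frac1{1-\omega}\left(\frac{\omega^2}{1-\omega}+\omega\right)\le1.1\,\omega,\qquad\Big|\|\bar f\|_v^*-\|\bar f\|_{\bar v}^*\Big|\le0.1\,\omega.$$

Therefore $|\sqrt u-\sqrt{\bar u}|\le1.2\,\omega/\eta=0.012/\bar\rho$, and

$$|u-\bar u|\le0.03/\bar\rho=0.03\,(1-\bar u).$$

It follows that $u<1$ and $0.94\,\bar\rho^2\le\rho^2\le1.07\,\bar\rho^2$.

Now write $H=H(v)$. We have $\dot f=(\bar H-H)\dot v-(\beta/\eta)\bar\rho^2\bar f$, and so

$$\dot u=\frac2{\eta^2}f^\top H^{-1}(\bar H-H)\dot v-\frac1{\eta^2}f^\top H^{-1}\dot HH^{-1}f-\frac{2\beta\bar\rho^2}\eta\cdot\frac{f^\top H^{-1}\bar f}{\eta^2}.$$

By (B1), $\|\dot v\|_v\le\sigma/(1-\delta)$ and $\|(\bar H-H)\dot v\|_v^*\le3\delta\|\dot v\|_v$. So the first term is at most $0.07\sigma$. By (B2), the second term is at most $2u\|\dot v\|_v\le2.01\sigma$. In the third term,

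$$\frac{f^\top H^{-1}\bar f}{\eta^2}\ge u-\frac{1.1\,\delta}\eta\ge\bar u-0.05.$$

Hence

$$\dot\rho=\rho^2\dot u\le-\frac{2\beta}\eta\,\rho^2\bar\rho^2(\bar u-0.05)+4\bar\rho^2\sigma.$$

If $\bar u\ge1/2$, the first term on the right is at most $-0.8(\beta/\eta)\bar\rho^4$. If $\bar u<1/2$, then $\bar\rho<2$, and that term is at most

$$0.107\,\frac\beta\eta\,\bar\rho^4\le\frac\beta\eta\left(15-0.8\,\bar\rho^4\right).$$

Both cases give (7). ∎

### C. The Starting Point for Problem 2

Let $\alpha=h/(8\kappa(K+1))$ and $\gamma=\alpha/(100M)$. Set

$$X_{mi}=-\frac{(K+1-i)\alpha}M,\qquad Y_i=4\alpha(i+1),\qquad\tau_i=\alpha,\qquad w_{mi}=4\alpha.$$

Perturb every coordinate by at most $\gamma$. Then:

- All $X_{mi}$ remain negative and strictly increasing in $i$.
- We still have $0<\tau_i<h\le\xi_i$ and $0<Y_i<1/\kappa\le E'_i$.
- The right side of the exponential constraint is at most $1.01\,\alpha\,e^{1.02/0.99}<3\alpha<w_{mi}$.
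- We have $\sum_ma_m(w_{mi}-\tau_i)\le3.02\,\alpha<3.98\,\alpha\le Y_i-Y_{i-1}$.
- All coordinates lie in $(-1,1)$.

So each $\mathcal D_i$ contains the ball of radius $\gamma$ about the corresponding block. ∎
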